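\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Correlation of arbitrary tori]{Correlation of arbitrary tori in a $p$-adic quaternion algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 11S37, 11L05}

\begin{abstract}
Let $D$ be the quaternion division algebra over a $p$-adic field $F$, and let $\pi$ be an irreducible representation of $D^\times/F^\times$ with unit vectors $v_S$ and $v_T$ fixed by two tori $S$ and $T$. For odd $p$ and tori in special position, Anandavardhanan and Pattanayak computed $c(\pi;S,T)=|\langle v_S,v_T\rangle|^2$ and related its vanishing to the root number of $\pi$. We give a formula for $c(\pi;S,T)$, in terms of the gamma factors of the twists of $\pi$, which holds for every $p$, every $\pi$ and every pair of tori. We evaluate it in closed form for all $\pi$ when $p$ is odd, and for all but finitely many $\pi$ when $p=2$. For odd $p$ this determines all the cases in which $v_S$ and $v_T$ are orthogonal.
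\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $G$ be a compact group, and let $S$ and $T$ be closed subgroups, each of which fixes at most a line in any irreducible unitary representation $\pi$ of $G$. If $v_S$ and $v_T$ are unit vectors on these lines, the correlation coefficient of Gross \cite{gro} is
\[c(\pi;S,T)=|\langle v_S,v_T\rangle|^2.\]
It is taken to be zero when one of the two vectors does not exist.

In this paper $G=D^\times/F^\times$, where $D$ is the quaternion division algebra over a finite extension $F$ of $\mathbb Q_p$, and $S$ and $T$ are two distinct tori. The existence of fixed vectors is decided by the theorem of Tunnell and Saito \cite{tun,sai}. Anandavardhanan and Pattanayak \cite{ap} computed $c(\pi;S,T)$ for odd $p$ and certain explicitly embedded tori, by writing down the fixed vectors in an induced model. In the situations of their main results \cite[Theorems 1.1 and 1.2]{ap}, the root number of $\pi$ decides whether $c(\pi;S,T)$ is $0$ or $2/\dim\pi$. The analogous problem for ${\rm PGL}_2$ over a finite field is studied in \cite{aj}, and its dependence on the embeddings is studied modulo $p$ in \cite{ana}. Here we allow both $p$ and the tori to be arbitrary.

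Let $v$ be the normalized valuation of $F$, let $q$ be the residue cardinality, and put $e=v(2)$. Thus $e=0$ when $p$ is odd. Write $S=K^\times/F^\times$ and $T=L^\times/F^\times$, where
\[K=F(i),\quad i^2=a\in F^\times,\qquad L=F(j),\quad j^2=b\in F^\times.\]
The relative position of the tori is measured by
\[\sigma=1-\frac{\Tr(ij)^2}{4ab}\in F^\times.\]
For Hamilton's quaternions this would be the squared sine of the angle between the two axes. We call the tori \emph{perpendicular} if $\sigma=1$, that is, if $ij=-ji$. Equivalently, $T$ meets the normalizer of $S$ non-trivially. Let $d_K$ be the exponent of the discriminant of $K/F$. Put $\kappa_S=1+q^{-1}$ if $K/F$ is unramified and $\kappa_S=2q^{-d_K/2}$ otherwise, and define $\kappa_T$ in the same way.

We write $f(\pi)$ for the conductor of $\pi$, and $\pi\otimes\nu$ for its twist by a character $\nu$ of $F^\times$ through the reduced norm. The root number $\eps(\pi)=\pm1$ is that of Godement and Jacquet, so that the trivial representation has root number $1$. Our first result extends the main results of \cite{ap} to every residue characteristic.

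\begin{theorem}\label{thm-perp}
Let $S$ and $T$ be perpendicular, and let $\pi$ be an irreducible representation of $G$ with $\dim\pi>1$. If $p=2$, assume that $f(\pi)\geq 14e+3$. Then
\[c(\pi;S,T)\neq0\iff \eps(\pi\otimes\eta)=\eta(ab)\ \text{ for every character $\eta$ of $F^\times/F^{\times2}$}.\]
When these conditions hold,
\[c(\pi;S,T)=\frac{4}{\kappa_S\kappa_T\,q^{f(\pi)/2}}.\]
\end{theorem}

\begin{remark}\label{rmk-compare}
For odd $p$ this value is $2/\dim\pi$, and in the cases treated in \cite{ap} the conditions reduce to $\eps(\pi)=1$. With our normalization the factor $(-1)^{f(\pi)/2}$ of \cite[Theorem 1.2]{ap} does not appear. For $p=2$ both the criterion and the value change. The condition $\eps(\pi)=1$ is no longer sufficient, and for unramified $K$ the value is $2q^e/\dim\pi$. See Section \ref{proof-main}.
\end{remark}

The next theorem has no restriction on $p$, on the conductor or on the tori. Fix a uniformizer $\varpi$ of $F$ and an additive character $\psi$ of $F$ of conductor $0$. For a character $\nu$ of $F^\times$, not necessarily unitary, we abbreviate the gamma factors of Tate and of Godement--Jacquet as
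\[\gamma(\nu)=\gamma(0,\nu,\psi),\qquad \gamma_K(\nu)=\gamma(0,\nu\circ\N,\psi\circ\Tr),\qquad \gamma_\pi(\nu)=\gamma(\tfrac12,\pi\otimes\nu,\psi),\]
the second one being taken over $K$. We write $\nu=\mu X^v$, where $\mu$ is a character of $F^\times/\varpi^{\mathbb Z}$ and $X=\nu(\varpi)$. The integral $\int M(\nu)\,d\nu$ denotes $(1-q^{-1})^{-1}$ times the sum over $\mu$ of the mean values of $M(\mu X^v)$ on the circle $|X|=q^{-1/4}$.

\begin{theorem}\label{thm-integral}
Let $S$ and $T$ be any two distinct tori, and let $\pi$ be any irreducible representation of $G$ with a non-zero $S$-fixed vector. Then
\[c(\pi;S,T)=\frac{\eps(\pi)}{\kappa_S\kappa_T}\int\frac{\gamma_\pi(\nu)\,\gamma(\nu^2)}{\gamma_K(\nu)\,\gamma_L(\nu)}\;\nu\Bigl(\frac4\sigma\Bigr)\,d\nu,\]
and the integral converges absolutely.
\end{theorem}

\begin{remark}\label{rmk-finite}
This is in effect a finite formula. If $\dim\pi>1$, then $\gamma_\pi(\nu)=\gamma_{\mathbf 1}(\nu)$ whenever the conductor $f(\nu)$ is at least $f(\pi)$, by the stability of gamma factors \cite[25.7]{bh}. Subtracting the formula for the trivial representation $\mathbf 1$ therefore expresses $\eps(\pi)c(\pi;S,T)-1$ as a finite sum of residues of rational functions of $X$. The only data of $\pi$ that enter are the root numbers and the conductors of its twists.
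\end{remark}

We now evaluate the integral. If $f(\pi)\geq14e+3$, the Langlands parameter of $\pi$ is induced from a character $\chi$ of $E^\times$, for a quadratic extension $E/F$, and there is $\beta\in E$ of trace zero with
\begin{equation}\label{beta}
\chi(1+w)=\psi(\Tr\beta w)\qquad\text{whenever } v_E(w)\geq f(\chi)/2
\end{equation}
(see Lemma \ref{lem-dihedral}). For $t\in F^\times$ let $\omega_t=(t,\cdot)$ be the character given by the Hilbert symbol, and put $\eps(\omega_t)=\eps(\frac12,\omega_t,\psi)$. For $x\in F^\times$ let $\Kl_K(x)$ be the mean value of $\psi(\Tr u)$ over the $u\in K$ of norm $x$, and zero if there is no such $u$. This is a normalized Kloosterman sum.

\begin{theorem}\label{thm-closed}
Let $\pi$ have a non-zero $S$-fixed vector and conductor $f\geq14e+3$.
\begin{enumerate}
\item Suppose $v(\sigma)\leq f-14e-3$. If $-\sigma ab\beta^2$ is not a square in $F$, then $c(\pi;S,T)=0$. If it is a square, there is $y\in F$ with $\sigma\N(1+y\beta)=1$, and
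\[c(\pi;S,T)=\frac{|1+\zeta|^2}{\kappa_S\kappa_T\,q^{(f-v(\sigma))/2}},\qquad \zeta=\eps(\pi)\,\eps(\omega_\sigma)\,\omega_\sigma(by)\,\chi(1+y\beta).\]
When $\sigma=1$ we have $y=0$, and we read $\zeta$ as $\eps(\pi)$.
\item Suppose $v(\sigma)>f/2+2e-1$, and let $x_0\in F$ be the solution of $4x_0(1-x_0)=\sigma$ with $v(x_0)>0$. Then
\[c(\pi;S,T)=\Kl_K(-\beta^2x_0)^2.\]
\end{enumerate}
If $f\geq32e+3$, every pair of distinct tori falls under (1) or (2).
\end{theorem}

The element $-\sigma ab\beta^2$ is a square exactly when $E$ is isomorphic to $F(ij-ji)$, the field perpendicular to both $K$ and $L$. For odd $p$ the only representations of dimension greater than one outside Theorem \ref{thm-closed} are those of conductor $2$, and the answer is complete.

\begin{theorem}\label{thm-odd}
Let $p$ be odd. Let $\pi$ have conductor $f$, dimension greater than one, and non-zero fixed vectors for $S$ and for $T$.
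\begin{enumerate}
\item If $f=2$, then $c(\pi;S,T)=\frac14(2+\operatorname{tr}\pi(ij))$.
\item If $f\geq3$, then $c(\pi;S,T)=0$ if and only if $v(\sigma)\leq f-3$ and either $-\sigma ab\beta^2$ is not a square or $\zeta=-1$.
\item If $f\geq3$ and $K$ is not isomorphic to $L$, then
\[c(\pi;S,T)=\frac{|1+\zeta|^2}{2\dim\pi}.\]
If moreover $f$ is odd, then $\eps(\pi)\zeta$ is a root of unity of $p$-power order. Consequently, for odd $f$, we have $\eps(\pi)=1$ if and only if the correlation coefficient is non-zero for every pair of non-isomorphic tori having fixed vectors in $\pi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof of \cite[Theorem 1.1]{ap} uses perpendicular tori. According to \cite[Remark 4]{ap}, all embeddings of the two fields are simultaneously conjugate. This is not so, since $\sigma$ is invariant under conjugation and varies with the embeddings. Perpendicularity is needed in that theorem: the translates of $v_T$ span $\pi$, so some conjugate of $T$ is correlated with $S$ whatever the root number.
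\end{remark}

\begin{remark}
For $p=2$, the finitely many $\pi$ with $f(\pi)\leq32e+2$ are covered by Theorem \ref{thm-integral}, but for them we do not have a closed form for all pairs of tori. We have not optimized the constants $14$ and $32$. Some lower bound on $f(\pi)$, linear in $e$, is necessary in Theorem \ref{thm-perp} (see Remark \ref{rmk-dyadic}).
\end{remark}

We close with a word on the proofs, which use no model for $\pi$. In Section \ref{spherical} the Godement--Jacquet functional equation gives the Mellin transform of the spherical function of one torus. This step is close in spirit to Sakellaridis's transfer between toric and Whittaker relative characters \cite{sak}, and it reproves Prasad's theorem on the action of the normalizer \cite[Theorem 4]{pra}. Averaging over the second torus gives Theorem \ref{thm-integral}. That theorem is a $p$-adic counterpart of Clausen's formula for the square of a Legendre polynomial, of which a finite field version is due to Evans and Greene \cite{eg}. The two parts of Theorem \ref{thm-closed} correspond to the asymptotic formulas of Laplace and Hilb for these polynomials. In Section \ref{correlation} we split the integral according to the conductor of $\nu$. In $|1+\zeta|^2=2+\zeta+\bar\zeta$, the small conductors give the term $2$ and the large ones give $\zeta+\bar\zeta$. Theorems \ref{thm-perp} and \ref{thm-odd} are deduced in Section \ref{proof-main}.

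\section{Representations of $D^\times$ and their local constants}\label{prelim}

Let $\cO$ be the ring of integers of $F$ and $\cP$ its maximal ideal. Thus $\psi$ is trivial on $\cO$ but not on $\cP^{-1}$. We write $\N$ and $\Tr$ for (reduced) norms and traces to $F$, and $t\sim t'$ when $t/t'\in F^{\times2}$. Squaring maps $1+\cP^n$ onto $1+\cP^{n+e}$ for $n>e$. In particular $1+\cP^{2e+1}$ consists of squares. Also $[F^\times:F^{\times2}]=4q^e$.

Additive Haar measures are self-dual for $\psi\circ\Tr$, and $d^\times x=dx/|x|$. On a quadratic field $F(\tau)$ with $\Tr\tau=0$, the measure is $|4\tau^2|^{1/2}dx_1\,dx_2$ in the coordinates $x_1+x_2\tau$. The measure $d\nu$ of the introduction is the one for which Mellin inversion holds with respect to $d^\times x$.

\subsection{Gamma factors}
We refer to \cite{gj} and \cite{bh} for the facts recalled here. Let $A$ be $F$ or a quadratic extension of $F$, and let $\theta$ be a character of $A^\times$. We define $\re\theta$ by $|\theta|=|\N(\cdot)|^{\re\theta}$, and we omit $\psi\circ\Tr$ from the notation. The local functional equations, applied to the characteristic function of a small neighbourhood of $1$, give
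\begin{align}
\gamma(0,\theta)&=\int_A\theta(u)^{-1}\psi(\Tr u)\,du &&(\re\theta<1),\label{tate}\\
\gamma_\pi(\nu)\cdot{\rm Id}&=\int_D\pi(g)^{-1}\nu(\N g)^{-1}|\N g|^{-1}\psi(\Tr g)\,dg &&(\re\nu<1).\label{gj}
\end{align}
These integrals are taken over $\varpi^{-n}\Lambda$, for any lattice $\Lambda$ and all large $n$. We also have $\gamma(0,\theta)\gamma(1,\theta^{-1})=\theta(-1)$, and $\gamma_\pi(1)=\eps(\pi)$ since $\pi$ is self-dual.

Suppose $f(\theta)\geq2$. We say that $\alpha\in A$ is \emph{attached} to $\theta$ if $\theta(1+w)=\psi(\Tr\alpha w)$ for $v_A(w)\geq f(\theta)/2$. In this case \cite[23.8]{bh}
\begin{equation}\label{twist}
\gamma(s,\theta\theta')=\theta'(\alpha)^{-1}\gamma(s,\theta)\qquad\text{if } f(\theta')\leq f(\theta)/2.
\end{equation}

Now let $A=F(\tau)$ with $\Tr\tau=0$, let $\frac12<\re\theta<1$, and put $\theta_0=\theta|_{F^\times}|\cdot|^{-1}$. The substitution $u=x(1+y\tau)$ in (\ref{tate}) gives
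\begin{equation}\label{polar}
\gamma(0,\theta)=|\tau^2|^{1/2}\,\theta_0(2)\,\gamma(\theta_0)\int_F\theta(1+y\tau)^{-1}dy.
\end{equation}
Indeed, for fixed $y$ the variable $x$ runs over a fractional ideal which grows with $n$. The integrals in $x$ are uniformly bounded and the integral in $y$ converges absolutely, so dominated convergence applies.

\subsection{Weil indices}
Define $W(t)$, for $t\in F^\times$, by $\int_F\psi(ty^2)\,dy=|2t|^{-1/2}W(t)$, the integral being over any large fractional ideal. Then $W(t)$ has absolute value $1$ and depends only on the square class of $t$. By \cite{wei} and \cite[\S1]{jl},
\begin{equation}\label{weil}
W(-t)=W(t)^{-1},\qquad W(t)W(t')=(t,t')W(1)W(tt'),\qquad \eps(\omega_t)=W(1)W(-t).
\end{equation}
The Langlands constant of $K/F$ is $\eps(\omega_a)$. Together with (\ref{weil}) this gives
\begin{equation}\label{gammaK}
\gamma_K(\nu)=\frac{\gamma(\nu)\gamma(\nu\omega_a)}{\eps(\omega_a)},\qquad \gamma_K(\eta|\cdot|^{1/2})=\eta(-a)\quad\text{if }\eta^2=1.
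\end{equation}

\begin{lemma}\label{lem-R}
Let $0<\re\nu<\frac12$ and put $R_L(\nu)=\nu(4)\gamma(\nu^2)/\gamma_L(\nu)$. Then
\[R_L(\nu)=|4b|^{1/2}\int_F\nu(1-by^2)\frac{dy}{|1-by^2|}.\]
If $f(\nu)\geq4e+2$ and $\alpha$ is attached to $\nu$, then $R_L(\nu)=|2/\alpha|^{1/2}W(-\alpha b)$.
\end{lemma}

\begin{proof}
The first formula is (\ref{polar}) for $\theta=(\nu^{-1}|\cdot|)\circ\N$. For the second, let $r=f(\nu)$ and substitute $h=by^2$. Then $dy$ becomes $m(h)\,dh$, where $m$ is a constant multiple of $|h|^{-1/2}$ on $bF^{\times2}$ and is zero elsewhere. So $m$ is invariant under $1+\cP^{2e+1}$.

Suppose $v(h)\leq r-2e-2$. Multiplying $1-h$ by an element of $1+\cP^{r-1}$ then multiplies $h$ by an element of $1+\cP^{2e+1}$, and so does adding an element of $\cP^{r-1}$ to $h$. Hence this region contributes zero to each of
\[\int\nu(1-h)|1-h|^{-1}m(h)\,dh,\qquad\int\psi(-\alpha h)m(h)\,dh.\]
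Outside it $v(h)\geq r/2$, and the two integrands agree. The second integral equals $|2\alpha b|^{-1/2}W(-\alpha b)$.
\end{proof}

\subsection{Langlands parameters}
Let $\pi$ be an irreducible representation of $G$ with $\dim\pi>1$. Its conductor $f$ is the least integer for which $\pi$ is trivial on $1+\cP_D^{f-1}$. The parameter of $\pi$ is an irreducible representation $\rho:W_F\to{\rm SL}_2(\mathbb C)$ of Artin conductor $f$, and \cite[\S56]{bh}
\begin{equation}\label{jl}
\gamma_\pi(\nu)=-\gamma(\tfrac12,\rho\otimes\nu).
\end{equation}
In particular $\gamma_\pi(\mu X^v)$ is a constant of absolute value $1$ times $X^{f(\pi\otimes\mu)}$. Here $f(\pi\otimes\mu)\leq\max(f,2f(\mu))$, with equality if $f\neq2f(\mu)$. By Tunnell and Saito \cite{tun,sai}, the space of $S$-fixed vectors has dimension at most one, and it is non-zero exactly when
\begin{equation}\label{ts}
\eps(\pi)\eps(\pi\otimes\omega_a)=-\omega_a(-1).
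\end{equation}

\begin{lemma}\label{lem-dihedral}
Let $f=f(\pi)\geq14e+3$. Then $\dim\pi>1$, and $\rho$ is induced from a unitary character $\chi$ of $E^\times$ for some quadratic extension $E/F$. The restriction of $\chi$ to $F^\times$ is the quadratic character $\omega_E$ of $E/F$. There is $\beta\in E$ of trace zero satisfying (\ref{beta}), and $v(\beta^2)=-f$. Moreover,
\begin{equation}\label{small}
\gamma_\pi(\nu)=\eps(\pi)\,\nu(-\beta^2)^{-1}\qquad\text{if }4f(\nu)\leq f+1.
\end{equation}
This applies in particular to the unramified twists of the characters of $F^\times/F^{\times2}$.
\end{lemma}

\begin{proof}
A character of $G$ has conductor at most $4e+2$, so $\dim\pi>1$. Suppose $\rho$ is not induced. Then its projective image is $A_4$ or $S_4$. These groups are not metacyclic, so the image of wild inertia is a non-central normal $p$-subgroup of the image of $\rho$. Thus $p=2$ and this subgroup is the quaternion group of order $8$. Its fixed field $F'$ is tame over $F$, of ramification index $e'$ say. Over $F'$, the representation $\rho$ is induced from a character of order $4$ of a ramified quadratic extension $E'$. Since $v_{E'}(2)=2ee'$, this character has conductor at most $6ee'+1$, and $E'/F'$ has discriminant exponent at most $2ee'+1$. Comparing Swan conductors gives $e'(f-2)\leq8ee'$, a contradiction.

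So $\rho$ is induced from a character $\chi$ of some $E^\times$. As $\det\rho=1$, we have $\chi|_{F^\times}=\omega_E$, and hence $\chi$ is unitary. Its conductor is $f/2$ if $E/F$ is unramified and $f-d_E$ otherwise. The map $w\mapsto\chi(1+w)$ is an additive character of the ideal $v_E(w)\geq f(\chi)/2$. An element $w\in F$ of this ideal has $v(w)\geq(f-d_E)/4>2e$, so $\chi(1+w)=1$. The character therefore extends to $E/F$, whose dual is the line of elements of trace zero. This gives $\beta$. We have $v_E(\beta)=-f(\chi)-d_E$, that is, $v(\beta^2)=-f$.

Let $1\leq r=f(\nu)\leq(f+1)/4$. The conductor of $\nu\circ\N$ on $E^\times$ is at most $r$ if $E/F$ is unramified, in which case $f$ is even. Otherwise it is at most $\max(r,2r-d_E)$, as one sees from $\N(1+w)=1+\Tr w+\N w$. In both cases it is at most $f(\chi)/2$, and this is trivially true for unramified $\nu$. Now (\ref{small}) follows from (\ref{twist}), since (\ref{jl}) reads
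\begin{equation}\label{induced}
\gamma_\pi(\nu)=-\eps(\omega_E)\,\gamma(\tfrac12,\chi\cdot\nu\circ\N).\qedhere
\end{equation}
\end{proof}

\section{The spherical function of a torus}\label{spherical}

Let $K^\perp=\{u'\in D\mid u'i=-iu'\}$. This is a line over $K$, and $D=K\oplus K^\perp$. For $g=u+u'$ with $u\in K$ and $u'\in K^\perp$ we have $\N g=\N u+\N u'$ and $\Tr g=\Tr u$. We put
\[\xi(g)=\N u/\N g.\]
The non-zero norms from $K^\perp$ are the $x$ with $(a,-x)=-1$. A comparison of the volumes of the unit groups shows that the norm carries the measure of $K$, and likewise that of $K^\perp$, to $\kappa_S\,dx$ on its image. It also shows that $\kappa_S$ is the volume of $S$ for the quotient of $du/|\N u|$ by $d^\times x$.

Let $\pi$ have an $S$-fixed unit vector $v_S$, and let $\phi(g)=\langle\pi(g)v_S,v_S\rangle$.

\begin{lemma}\label{lem-Phi}
There is a unique function $\Phi$ on $F$, vanishing outside the image of $\xi$, with $\phi=\Phi\circ\xi$. It is real, bounded, compactly supported, and locally constant on $F\setminus\{0,1\}$. An element $x\neq0,1$ lies in the image of $\xi$ exactly when $x/(1-x)\in\N(K^\perp)$.
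\end{lemma}

\begin{proof}
The fibre $\xi=0$ is the single double coset $K^\perp\setminus\{0\}$ of $K^\times$. Every other double coset contains an element $1+z$ with $z\in K^\perp$, and $\xi(1+z)=1/(1+\N z)$. Conjugation by $u\in K^\times$ multiplies $z$ by $u/\bar u$. By Hilbert's Theorem 90, the double coset is determined by $\N z$, and hence by $\xi$. This gives $\Phi$ and the description of the image. The function is real because $\xi(g^{-1})=\xi(g)$. It is locally constant away from $0$ and $1$ because the norm maps $K^\perp\setminus\{0\}$ openly onto an open and closed subset of $F^\times$. The other assertions follow from the compactness of $G$.
\end{proof}

\begin{proposition}\label{prop-mellin}
For $0<\re\nu<1$,
\begin{equation}\label{mellin}
\kappa_S\int_{F^\times}\Phi(x)\nu(x)\,d^\times x=\frac{\gamma_\pi(\nu)}{\gamma_K(\nu)}.
\end{equation}
Every non-zero element of $K^\perp$ acts on $v_S$ by $\eps(\pi)$, and $\Phi(1-x)=\eps(\pi)\Phi(x)$.
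\end{proposition}

\begin{proof}
Take the matrix coefficient of (\ref{gj}) at $v_S$, using a lattice stable under left multiplication by $\cO_K$. Substitute $g=u(1+z)$ with $u\in K$ and $z\in K^\perp$. Then $dg=|\N u|\,du\,dz$, $\Tr g=\Tr u$ and $\phi(g^{-1})=\phi(1+z)$. By (\ref{tate}), and dominated convergence as for (\ref{polar}),
\[\gamma_\pi(\nu)=\gamma_K(\nu)\int_{K^\perp}\phi(1+z)\,\nu(1+\N z)^{-1}\frac{dz}{|1+\N z|}.\]
The substitution $x=1/(1+\N z)$ gives (\ref{mellin}).

A non-zero $z\in K^\perp$ normalizes $S$ and has $z^2\in F^\times$. So it acts on $v_S$ by a sign $\epsilon$, which does not depend on $z$. Since $\xi(gz)=1-\xi(g)$, we get $\Phi(1-x)=\epsilon\Phi(x)$. Now $\phi=1$ near the identity. Hence, near $0$, the function $\Phi$ is $\epsilon$ times the characteristic function of $\N(K^\perp)$. For $\nu=|\cdot|^s$ and $s\to0^+$, the left side of (\ref{mellin}) is therefore
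\[\epsilon\,\kappa_S\,\frac{1-q^{-1}}{2s\log q}+O(1).\]
The function $1/\gamma_K(|\cdot|^s)=\int_K|\N u|^{s-1}\psi(\Tr u)\,du$ has the same expansion without the factor $\epsilon$. Thus $\epsilon=\gamma_\pi(1)=\eps(\pi)$.
\end{proof}

\begin{corollary}\label{cor-kl}
If $f=f(\pi)\geq14e+3$, then $\Phi(x)=\eps(\pi)\Kl_K(-\beta^2x)$ for all $x\in F^\times$ with $v(x)>f/2-1$.
\end{corollary}

\begin{proof}
By (\ref{tate}) we have $1/\gamma_K(\nu)=\kappa_S\int\Kl_K(x)\nu(x)\,d^\times x$ for $\re\nu>0$, the integral being summed over the sets $v(x)=n$. Multiply the two sides of the asserted identity by $\kappa_S\mu(x)$ and integrate over $v(x)=n$. With $\nu=\mu X^v$, we get the coefficients of $X^n$ in the Laurent expansions at $0$ of
\[\frac{\gamma_\pi(\nu)}{\gamma_K(\nu)}\qquad\text{and}\qquad\frac{\eps(\pi)\nu(-\beta^2)^{-1}}{\gamma_K(\nu)}.\]
Let $r=f(\mu)$. If $4r\leq f+1$, these functions are equal by (\ref{small}). If $4r\geq f+2$, then $r>2e+1$ and $\gamma_K(\nu)$ is a multiple of $X^{2r}$. Both functions are then monomials of degree at most $\max(f-2r,0)\leq f/2-1$. So for $n>f/2-1$ the coefficients agree for every $\mu$. Both sides of the identity are locally constant on $v(x)=n$, and the corollary follows.
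\end{proof}

\section{Correlation coefficients}\label{correlation}

Put $m=\Tr(ij)/2$. Then $j=(m/a)i+j'$ with $j'\in K^\perp$ and $j'^2=\sigma b$. Consequently
\begin{equation}\label{position}
1-\sigma=\frac{m^2}{ab},\qquad (a,\sigma b)=-1,\qquad (ij')^2=-\sigma ab,
\end{equation}
and $ij'=(ij-ji)/2$ anticommutes with both $i$ and $j$.

\subsection{The integral formula}

\begin{proof}[Proof of Theorem \ref{thm-integral}]
Averaging over $T$ is the orthogonal projection onto the $T$-fixed vectors. So $c(\pi;S,T)$ is the mean value of $\phi$ on $T$. The elements $j(1+yj)=by+j$, with $y\in F$, exhaust $T$ up to one point, and $|4b|^{1/2}|1-by^2|^{-1}dy$ is the Haar measure of total mass $\kappa_T$. Also
\[1-\xi(by+j)=\frac{\N j'}{\N j\cdot(1-by^2)}=\frac{\sigma}{1-by^2}.\]
By the symmetry of $\Phi$ in Proposition \ref{prop-mellin}, we get $\kappa_Tc(\pi;S,T)=\eps(\pi)C(\sigma)$, where
\[C(x)=|4b|^{1/2}\int_F\Phi\Bigl(\frac{x}{1-by^2}\Bigr)\frac{dy}{|1-by^2|}\qquad(x\in F^\times).\]
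The function $|x|^{1/4}C(x)$ is the convolution on $F^\times$ of the bounded integrable function $|x|^{1/4}\Phi(x)$ with an integrable function. Hence it is continuous and integrable. By (\ref{mellin}) and Lemma \ref{lem-R},
\[\kappa_S\int_{F^\times}C(x)\nu(x)\,d^\times x=\frac{\gamma_\pi(\nu)}{\gamma_K(\nu)}R_L(\nu)\qquad(\re\nu=\tfrac14).\]
If $r=f(\nu)$ is large, then $|\gamma_\pi(\nu)/\gamma_K(\nu)|=q^{-r}$ and $|R_L(\nu)|\leq q^{-r/2}$. The characters of conductor $r$ have measure at most $q^r$. So the right side is absolutely integrable, and Mellin inversion at $x=\sigma$ proves the theorem.
\end{proof}

In the next two subsections we assume the hypotheses of Theorem \ref{thm-closed}(1). We put
\[\ell=f-v(\sigma),\qquad B=\sigma\beta^2,\qquad r_0=6e+2.\]
Thus $v(B)=-\ell$ and $\min(f,\ell)\geq14e+3$. Let $M(\nu)$ be the integrand in Theorem \ref{thm-integral}. Let $I_0$ and $I_1$ be its integrals over $f(\nu)<r_0$ and over $f(\nu)\geq r_0$ respectively.

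\subsection{Characters of small conductor}

\begin{proposition}\label{prop-small}
We have $I_0=2\eps(\pi)q^{-\ell/2}$ if $\beta^2\sim-\sigma ab$, and $I_0=0$ otherwise.
\end{proposition}

\begin{proof}
Fix $\mu$ with $f(\mu)\leq6e+1$. We sum the residues of $M(\mu X^v)\,dX/X$ in the disc $|X|<q^{-1/4}$. Put $f^+(\mu)=\max(f(\mu),1)$, which is the order of vanishing of $\gamma(\mu X^v)$ at $X=0$. Since $2f(\mu)<f$, we have $f(\pi\otimes\mu)=f$. By (\ref{gammaK}), the order of $M(\mu X^v)$ at $0$ is
\[\ell+2e+2f^+(\mu^2)-2f^+(\mu)-f^+(\mu\omega_a)-f^+(\mu\omega_b).\]
The description of the squaring map gives $f^+(\mu^2)\geq f^+(\mu)-2e$. So this order is at least $\ell-2e-2(6e+1)\geq1$, and there is no residue at $0$.

The factors $\gamma_K$ and $\gamma_L$ have no zeros in $0<|X|<1$. The only poles therefore come from $\gamma(\nu^2)$, and lie at $\nu=\eta|\cdot|^{1/2}$ with $\eta^2=1$. All these characters have conductor less than $r_0$. For $\nu=\eta X^v$ we have $\gamma(\nu^2)=(1-X^2)/(1-q^{-1}X^{-2})$, so $\gamma(\nu^2)\,dX/X$ has residue $(1-q^{-1})/2$ at $X=q^{-1/2}$. By (\ref{small}) and (\ref{gammaK}), the product of the other factors of $M$ at this point is
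\[\frac{\eps(\pi)\eta(-\beta^2)q^{-f/2}}{\eta(-a)\eta(-b)}\,\eta(\sigma)\,|4/\sigma|^{1/2}=\eps(\pi)\,q^{-e-\ell/2}\,\eta(-\sigma ab\beta^2).\]
Hence $I_0=\frac12\eps(\pi)q^{-e-\ell/2}\sum_\eta\eta(-\sigma ab\beta^2)$, where the sum has $4q^e$ terms.
\end{proof}

\subsection{Characters of large conductor}

Put $\omega=\omega_{-ab\beta^2}$ and $\delta=\max(f(\omega),1)$, so that $\delta\leq2e+1$. Define
\[h_r(t)=\int_{v(\alpha)=-r}\omega(\alpha)\psi(\alpha t)\,d^\times\alpha,\qquad H(t)=\sum_{r\geq r_0}h_r(t)\quad(t\neq0).\]
For $t\neq0$ we have $h_r(t)=\omega(t)g_{v(t)-r}$, where $g_n=\int_{v(\alpha)=n}\omega(\alpha)\psi(\alpha)\,d^\times\alpha$. If $\omega$ is ramified, $g_n=0$ for $n\neq-\delta$. If $\omega$ is unramified, $g_n=0$ for $n<-1$ and $g_n=(1-q^{-1})\omega(\varpi)^n$ for $n\geq0$. It follows that $h_r$ is supported in $\cP^{r-\delta}$, and that on $\cP^{r_0-\delta}\setminus\{0\}$,
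\begin{equation}\label{kernel}
\begin{cases}
H(t)\text{ depends only on }\omega(t)&\text{if }\omega\neq1,\\
H(t)-(1-q^{-1})v(t)\text{ is constant}&\text{if }\omega=1.
\end{cases}
\end{equation}
Finally, put
\[Q(y)=1-\sigma\N(1+y\beta)=1-\sigma+By^2,\qquad Y=\{y\in F\mid v(Q(y))\geq r_0-\delta\}.\]

\begin{lemma}\label{lem-reduce}
We have $I_1=-\eps(\omega_E)W(-a)W(-b)\,|2|\,|B|^{1/2}J$, where
\[J=\int_Y\chi(1+y\beta)^{-1}H(Q(y))\,dy.\]
\end{lemma}

\begin{proof}
Let $f(\nu)=r\geq r_0$, and let $\alpha=\alpha_\nu$ be attached to $\nu$. The character $\nu^2$ has conductor $r-e\geq2f(\omega_E)$. On $\cP^{r-3e-1}$ we have $\nu^2(1+w)=\psi(2\alpha w)$, because $r-3e-1\geq r/2$. So an element attached to $\nu^2$ lies in $2\alpha(1+\cP^{2e+1})$, and (\ref{twist}) gives
\[\gamma(\omega_E\nu^2)=\omega_E(2\alpha)\gamma(\nu^2).\]
Now use (\ref{induced}), and (\ref{polar}) for $\theta=\chi\cdot(\nu|\cdot|^{1/2})\circ\N$, for which $\theta_0=\omega_E\nu^2$. We obtain
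\[M(\nu)=-\eps(\omega_E)|\beta^2|^{1/2}\,\omega_E(\alpha)R_K(\nu)R_L(\nu)\int_F\frac{\chi(1+y\beta)^{-1}\,\nu(1-Q(y))^{-1}}{|\N(1+y\beta)|^{1/2}}\,dy.\]
By Lemma \ref{lem-R} and (\ref{weil}),
\[\omega_E(\alpha)R_K(\nu)R_L(\nu)=|2|\,W(-a)W(-b)\,\frac{\omega(\alpha)}{|\alpha|}.\]

We claim that
\begin{equation}\label{shell}
\int_{f(\nu)=r}\frac{\omega(\alpha_\nu)}{|\alpha_\nu|}\,\nu(x)^{-1}d\nu=h_r(1-x)\qquad(x\in F^\times).
\end{equation}
The right side is supported in $1+\cP^{r-\delta}$ and is invariant under $1+\cP^r$. So its Mellin transform vanishes when $f(\nu)>r$. If $f(\nu)\leq r$, then $\nu(1-t)=\psi(-\alpha t)$ on $\cP^{r-\delta}$ for some $\alpha\in\cP^{-r}$, since $r\geq2\delta$. Here $v(\alpha)=-r$ exactly when $f(\nu)=r$. By Fourier inversion, $\int h_r(t)\psi(-\alpha t)\,dt$ is $\omega(\alpha)/|\alpha|$ in that case and zero otherwise. This proves (\ref{shell}).

We integrate the formula for $M(\nu)$ over $f(\nu)=r$, apply (\ref{shell}), and sum over $r$. The sum may be taken inside the integral in $y$, since $\sum_r|h_r(Q(y))|$ vanishes outside the compact set $Y$ and is $O(v(Q(y)))$ on it. Finally, $|\N(1+y\beta)|=|\sigma|^{-1}$ on $Y$.
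\end{proof}

Let $U=\{u\in F\mid v(2Bu)\geq-\delta\}$. The character $u\mapsto\psi(2Bu)$ is non-trivial on $U$.

\begin{lemma}\label{lem-linear}
For $y\in Y$ and $u\in U$ we have $v(y)\geq r_0$, $y+u\in Y$, and
\[\chi(1+(y+u)\beta)=\chi(1+y\beta)\,\psi(2Bu).\]
\end{lemma}

\begin{proof}
From $By^2=Q(y)-1+\sigma$ we get $2v(y)\geq\ell+\min(0,v(\sigma))=\min(\ell,f)$. Hence $v(y)\geq7e+2\geq r_0$. It follows that $v(2Byu)\geq r_0-\delta$. Also $v(Bu^2)\geq\ell-2\delta-2e\geq r_0-\delta$. Thus $y+u\in Y$.

Put $s=1-Q(y)-Byu$ and $w=\sigma u\beta/s$. Multiplying numerator and denominator by $\sigma(1-y\beta)$ shows that
\[\frac{1+(y+u)\beta}{1+y\beta}=\frac{s}{1-Q(y)}\,(1+w).\]
Both $s$ and $1-Q(y)$ lie in $1+\cP^{2e+1}$, so $\chi$ is trivial on the first factor. Next,
\[v(\N w)=f+2v(Bu)\geq f-6e-2\geq(f-d_E)/2.\]
For the last inequality, note that either $d_E\geq1$ or $f$ is even. Thus $v_E(w)\geq f(\chi)/2$, and (\ref{beta}) gives $\chi(1+w)=\psi(2Bu/s)=\psi(2Bu)$.
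\end{proof}

\begin{proposition}\label{prop-large}
If $\beta^2\not\sim-\sigma ab$, then $J=0$. Otherwise $Q(y)=B(y-y_0)(y+y_0)$ for some $y_0\in F$, and
\[J=\frac1{|2B|}\sum_\pm\omega(\pm y_0)\,\chi(1\pm y_0\beta)^{-1}.\]
If $y_0=0$, then $\omega=1$ and we read $\omega(0)$ as $1$.
\end{proposition}

\begin{proof}
\emph{Case 1: $v(1-\sigma)\leq2e$.} By (\ref{position}), $Q$ has a root in $F$ exactly when $\beta^2\sim-\sigma ab$. Fix $y\in Y$. Since $v(Q(y))>2e$, we have $v(By^2)=v(1-\sigma)$, and so $v(y)\leq e+\ell/2$. For $u\in U$ the integer $v(u/2y)$ is at least $\ell/2-\delta-3e$, and hence at least $4e+2-\delta\geq\delta$. Therefore
\[u\longmapsto\Delta=Q(y+u)-Q(y)=2Byu\Bigl(1+\frac u{2y}\Bigr)\]
is a bijection from $U$ onto $y\cP^{-\delta}$ which multiplies distances by $|2By|$, and $\psi(2Bu)=\psi(\Delta/y)$. By Lemma \ref{lem-linear}, the coset $y+U$ contributes to $J$ the amount
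\[\frac{\chi(1+y\beta)^{-1}}{|2By|}\int_{y\cP^{-\delta}}H(Q(y)+\Delta)\,\psi(-\Delta/y)\,d\Delta.\]
Insert the definition of $H$. The integration in $\Delta$ restricts $\alpha$ to $y^{-1}(1+\cP^\delta)$. On this set $v(\alpha)\leq-r_0$ and $\omega(\alpha)=\omega(y)$. The contribution is thus
\[\frac{\chi(1+y\beta)^{-1}\,\omega(y)}{|2B|}\,\psi(Q(y)/y)\quad\text{if }Q(y)\in y\cP^{-\delta},\]
and zero otherwise. By the bijection above, this condition says that $Q$ has a root in $y+U$, necessarily a single one. Taking $y$ to be that root gives the result.

\emph{Case 2: $v(1-\sigma)>2e$.} Now $\sigma$ is a square. So $\omega=\omega_{-abB}$, and $\omega=1$ exactly when $\beta^2\sim-\sigma ab$. By Lemma \ref{lem-linear}, the integral of $\chi(1+y\beta)^{-1}$ over each coset of $U$ in $Y$ is zero.

Suppose $\omega\neq1$. Then $abQ(y)=m^2+abBy^2$ is a norm from $F(\sqrt{-abB})$. Hence $\omega(Q(y))=\omega(ab)$ for $y\neq0$. By (\ref{kernel}), $H(Q(y))$ is constant almost everywhere on $Y$, and $J=0$.

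Suppose $\omega=1$, so that $\delta=1$. Then $Q$ factors as stated, and (\ref{kernel}) gives
\[J=(1-q^{-1})\sum_\pm\int_Y\chi(1+y\beta)^{-1}\,v(y\mp y_0)\,dy.\]
The function $v(y\mp y_0)$ is constant on every coset of $U$ other than $\pm y_0+U$. It remains to note that
\[\int_U\psi(-2Bu)\,v(u)\,du=\frac1{|2B|}\int_{\cP^{-1}}\psi(x)\,(v(x)+1)\,dx=\frac1{|2B|}\sum_{n\geq0}q^{-n}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-closed}]
(1) By Theorem \ref{thm-integral}, $\kappa_S\kappa_Tc(\pi;S,T)=\eps(\pi)(I_0+I_1)$. Both terms vanish unless $\beta^2\sim-\sigma ab$, which we now assume. Then $\omega=\omega_\sigma$. By (\ref{weil}) and (\ref{position}),
\[\eps(\omega_E)=W(1)W(\sigma ab)=-W(a)W(\sigma b),\]
and therefore
\[-\eps(\omega_E)W(-a)W(-b)=W(\sigma b)W(-b)=\eps(\omega_\sigma)\,\omega_\sigma(-b).\]
Lemma \ref{lem-reduce} and Proposition \ref{prop-large}, with $y_0=y$, give
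\[I_1=q^{-\ell/2}\,\eps(\omega_\sigma)\sum_\pm\omega_\sigma(\mp by)\,\chi(1\pm y\beta)^{-1}=\eps(\pi)\,q^{-\ell/2}\,(\bar\zeta+\zeta).\]
In the last step we used $\chi(1-y\beta)=\chi(1+y\beta)^{-1}$ and $\overline{\eps(\omega_\sigma)}=\omega_\sigma(-1)\eps(\omega_\sigma)$. Adding $I_0$ from Proposition \ref{prop-small} proves (1), since $|\zeta|=1$.

(2) Here $v(\sigma)>2e$, so $1-\sigma$ is a non-zero square and $a\sim b$. After scaling $j$, the Skolem--Noether theorem gives $j=gig^{-1}$ for some $g\in D^\times$. Then we may take $v_T=\pi(g)v_S$, and $c(\pi;S,T)=\Phi(\xi(g))^2$. The component of $gig^{-1}$ in $K$ is $(2\xi(g)-1)i$, so $\sigma=4\xi(g)(1-\xi(g))$. Thus $\xi(g)$ is $x_0$ or $1-x_0$, and $c(\pi;S,T)=\Phi(x_0)^2$ by Proposition \ref{prop-mellin}. Since $v(x_0)=v(\sigma)-2e>f/2-1$, Corollary \ref{cor-kl} applies.

The last assertion holds because $f-14e-2>f/2+2e-1$ when $f\geq32e+3$.
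\end{proof}

\subsection{Proofs of Theorem \ref{thm-perp} and Theorem \ref{thm-odd}}\label{proof-main}

When $p$ is odd and $\dim\pi>1$, the dimension of $\pi$ is $2q^{(f-2)/2}$ for even $f$ and $(q+1)q^{(f-3)/2}$ for odd $f$ (see \cite[\S2]{ap}). The second formula holds for $p=2$ as well \cite[\S54]{bh}. For $f\geq14e+3$, equations (\ref{ts}) and (\ref{small}) show that
\begin{equation}\label{fixed}
\pi\text{ has a non-zero $S$-fixed vector}\iff(a,\beta^2)=-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-odd}]
(1) Here $\pi$ is a two dimensional representation of $D^\times/F^\times(1+\cP_D)$, which is dihedral of order $2(q+1)$. An unramified torus maps onto the group of rotations and has no fixed vector. So $K$ and $L$ are ramified, and the images of $S$ and $T$ are generated by the reflections $i$ and $j$. Then $c(\pi;S,T)$ is the trace of $\frac14(1+\pi(i))(1+\pi(j))$.

(2) By Theorem \ref{thm-closed}, it suffices to show that $\Kl_K(x)\neq0$ for $x=-\beta^2x_0$ when $v(\sigma)\geq f-2$. The element $x_0$ lies in the image of $\xi$, and $1-x_0$ is a square. So $(a,-x_0)=-1$ by Lemma \ref{lem-Phi}, and $x$ is a norm from $K$ by (\ref{fixed}). Also $v(x)\geq-2$. For $u\in K$ of norm $x$, the value $\psi(\Tr u)$ is therefore a $p$-th root of unity which depends only on $u$ modulo $1+\cP_K$. There are $q+1$ or $2$ such classes. A sum of $p$-th roots of unity is non-zero when the number of terms is prime to $p$.

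(3) Since $|\Tr(ij)^2|\leq|ab|$, we have $v(\sigma)\geq0$. If $v(\sigma)>0$, then $a\sim b$ by (\ref{position}). So $v(\sigma)=0$. Both $\beta^2$ and $-\sigma ab=(ij')^2$ have Hilbert symbol $-1$ with $a$ and with $b$. As $a$ and $b$ generate $F^\times/F^{\times2}$, we get $\beta^2\sim-\sigma ab$. If $f$ is even, then $v(a)$ and $v(b)$ are odd by (\ref{fixed}). If $f$ is odd, then $v(ab)$ is odd, and exactly one of the fields is ramified. In both cases $\kappa_S\kappa_Tq^{f/2}=2\dim\pi$, and the formula follows from Theorem \ref{thm-closed}(1).

Let $f$ be odd. Then $1-\sigma=m^2/ab$ is not a unit, so $\sigma\in1+\cP$. Hence $\omega_\sigma=1$ and $1+y\beta\in1+\cP_E$, and $\eps(\pi)\zeta=\chi(1+y\beta)$ has $p$-power order. If $\eps(\pi)=1$, it follows that $\zeta\neq-1$. If $\eps(\pi)=-1$, then $\zeta=-1$ for the perpendicular pair given by $K$ and $F(j')\cong L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-perp}]
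We have $(a,b)=-1$. So the conditions for $\eta=1,\omega_a,\omega_b$ imply (\ref{ts}) for both tori. We may therefore assume that $\pi$ has fixed vectors for $S$ and for $T$.

Let $f\geq14e+3$. By (\ref{small}) we have $\eps(\pi\otimes\eta)=\eps(\pi)\eta(-\beta^2)$. The conditions of the theorem thus say that $\eps(\pi)=1$ and $\beta^2\sim-ab$. Now apply Theorem \ref{thm-closed}(1) with $\sigma=1$.

There remains the case of odd $p$ and $f=2$. As above, $i$ and $j$ map to reflections. They commute in $G$, so the image of $ij$ is central in the dihedral group. Since $ij\in K^\perp$, Proposition \ref{prop-mellin} shows that $\pi(ij)$ is the scalar $\eps(\pi)$. The same argument applied to $\pi\otimes\eta$ gives $\eps(\pi\otimes\eta)=\eta(ab)\eps(\pi)$, so the conditions reduce to $\eps(\pi)=1$. Finally, $c(\pi;S,T)=(1+\eps(\pi))/2$ by Theorem \ref{thm-odd}(1), and $\kappa_S\kappa_Tq=4$.
\end{proof}

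\begin{remark}
Let $p$ be odd, and let $\pi$ have fixed vectors for perpendicular $S$ and $T$. The cases treated in \cite[Theorems 1.1 and 1.2]{ap} are that of odd $f$ with $K\not\cong L$, and that of even $f$. For $f\geq3$ the relation $\beta^2\sim-ab$ is automatic in both. In the first case this was shown above, and in the second both sides are non-squares of even valuation. This is why $\eps(\pi)$ alone decides the vanishing there.
\end{remark}

\begin{remark}\label{rmk-dyadic}
Let $p=2$, and let $S$ and $T$ be perpendicular.

(i) At least $q^e\geq2$ square classes $t$ satisfy $(a,t)=(b,t)=-1$. Choose one with $t\not\sim-ab$, and let $\pi$ come from a sufficiently ramified character $\chi$ of $E^\times$, where $E=F(\sqrt t)$. Then $\pi$ has fixed vectors for both tori by (\ref{fixed}), but $c(\pi;S,T)=0$. By (\ref{twist}), twisting $\chi$ by a fixed character of $E^\times/F^\times$ which is $-1$ at $\sqrt t$ changes the sign of $\eps(\pi)$. So this happens with $\eps(\pi)=1$ in arbitrarily large conductor.

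(ii) If $K$ is unramified, then $v(b)$ is odd and $d_L=2e+1$. When the conditions of Theorem \ref{thm-perp} hold, $f$ is odd, and the value given there is $2q^e/\dim\pi$.

(iii) Take $v(a)=v(b)=1$ with $F(ij)$ unramified. Then $ij\in F^\times(1+2\cO_D)$, so $S$ and $T$ have the same image modulo $1+\cP_D^{2e}$. Hence $c(\pi;S,T)=1$ whenever $\pi$ has an $S$-fixed vector and $f\leq2e+1$. The value in Theorem \ref{thm-perp} would be $q^{2e+1-f/2}>1$, so the lower bound on $f$ cannot be dropped.
\end{remark}

\end{document}
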